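# Rigorous Treatment of Compensation in the Disordered Mixed Spin Ising Model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The quenched Ising alloy $A_pB_{1-p}$, with spins $S_A=1/2$ and $S_B=1$, ferromagnetic $J_{AA}$, $J_{BB}$ and antiferromagnetic $J_{AB}$, is studied without any cluster approximation. On a class of lattices that includes the square, triangular and cubic ones, we prove that there are at least three compensation temperatures for an open set of concentrations and exchange parameters. On hypercubic lattices of high dimension there are at least four. No single-ion anisotropy is needed. The cluster-variational calculation reported one compensation point, and we show that mean-field theory never gives more than two. We also locate the concentrations at which compensation is possible. It occurs, for suitable exchange, whenever the sub-network with the smaller total moment at $T=0$ percolates, and even slightly below the percolation threshold. It is impossible, whatever the exchange, when $1/p$ or $1/(1-p)$ exceeds the coordination number $z$ by an explicit bounded amount. On hypercubic lattices the limiting concentration of either species is therefore $1/z+O(1/z^2)$.

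PACS: 05.50.+q; 75.10.Hk; 75.50.Gg

**Keywords**: Mixed spin Ising model, Quenched disorder, Multiple compensation, Correlation inequalities, Percolation

## 1. INTRODUCTION

The two opposed sub-networks of a ferrimagnet lose their moments at different rates on heating. The moments may therefore cancel at a compensation temperature $T_{cm}$ while the material is still ordered [1]. In amorphous rare-earth–transition metal alloys the two species are mixed at random, and the composition can be used to tune this effect. Two basic questions are how many compensation points such an alloy can have, and at which compositions it can have any.

The simplest model is the random-site mixed spin Ising model. It has been studied by effective-field theory [2] and, for its transition temperature, by simulation [3]. Ghatak [4,5] applied a variational approximation based on four-atom clusters. With $J_{AA}$ dominant he found a single compensation point, which disappears for $p>2/3$ and for small $p$. As far as we recall, the possibility of several compensation points in such alloys was raised by Kaneyoshi and co-workers within effective-field theory. Two points have been obtained by that method for a diluted system with a crystal field [6], and by simulation for a ternary alloy [7]. The exact results known to us concern ordered decorated lattices [8] or annealed disorder [9]. We know of no earlier proof of even one compensation point for the quenched alloy.

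Here both questions are treated on the lattice itself. The main statements are Result 4, on the number of compensation points, and Result 5, on the range of concentration. Sec. 2 sets out the model and the inequalities used, and Sec. 3 derives the results. Appendix 1 proves the continuity needed to turn a change of sign into a zero.

## 2. MODEL AND METHOD OF CALCULATION

The sites form $\mathbb Z^d$ with $d\ge2$. The neighbours of $i$ are $i\pm g_1,\dots,i\pm g_{z/2}$, where the vectors $g_l$ generate $\mathbb Z^d$ and no two are parallel. Thus $z\ge4$. This covers the square, triangular, sc, bcc, fcc and hypercubic lattices. We write $p_c<1$ for the site percolation threshold.

Each site is independently A with probability $p\in(0,1)$ and B with probability $q=1-p$. An A spin takes the values $\pm\frac12$ and a B spin the values $0,\pm1$. The largest value at site $i$ is denoted by $s_i$. We assume $J_{AA},J_{BB}>0$ and $J_{AB}=-J<0$, and put $\beta=1/T$. Reversing every B spin gives the ferromagnetic Hamiltonian

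$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad J_{ij}\in\{J_{AA},J,J_{BB}\}.\tag{1}$$

Let $\langle\cdots\rangle$ be its plus state, the limit over boxes with $S_i=s_i$ outside. With $[\cdots]_{av}$ the configuration average, the sub-network moments per site and the net magnetization of the original alloy are

$$u=[1_A(0)\langle S_0\rangle]_{av},\qquad v=[1_B(0)\langle S_0\rangle]_{av},\qquad M=u-v.\tag{2}$$

The alloy is *ordered* if $u+v>0$. A *compensation temperature* is a $T>0$ at which $u=v>0$.

Following Griffiths [10], we write $S_i=\sigma_i/2$ at an A site and $S_i=(\sigma_i+\sigma_i')/2$ at a B site, with $\sigma=\pm1$. The two spins of a B site are given the dimensionless coupling $\frac12\ln2$, which makes the three values of $S_i$ equally weighted. The result is a spin-$\frac12$ ferromagnet on a random graph $G$, in which each lattice bond becomes at most four edges of strength $\beta J_{ij}/4$.

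By the Griffiths inequalities the ordered temperatures form an interval, with upper end $T_c$. Appendix 1 shows that $u$ and $v$ are continuous on this interval. Hence **a compensation temperature lies between any two temperatures at which $M$ has opposite signs**.

In place of a variational field we use an exact test spin. Let $\langle\cdots\rangle'$ be the plus state with some sites deleted. For a finite sum $h=\sum k_jS_j$ with $k_j\ge0$, put

$$\mu(h)=\langle\sinh h\rangle'/\langle\cosh h\rangle'.\tag{3}$$

This is the magnetization of an extra spin $\sigma=\pm1$ with weight $e^{\sigma h}$. It therefore increases with the $k_j$ and with all couplings.

In a finite box, represent the boundary by one ghost spin $\sigma_g$, so that $\mu=\langle\sigma\sigma_g\rangle$ in zero field. By spin reversal we may fix $\sigma=+1$. Then $\mu$ is the magnetization of $\sigma_g$, and the $k_j$ act as non-negative fields. The GHS inequality [11] gives $\partial^2\mu/\partial k_i\partial k_j\le0$ for all $i,j$. Since $\mu(0)=0$, it follows that

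$$\mu(h+h')\le\mu(h)+\mu(h'),\qquad \mu(\theta h)\ge\theta\mu(h)\ \ (0\le\theta\le1),\qquad \mu(h)\le\langle h\rangle'.\tag{4}$$

These inequalities pass to infinite volume.

Let $\tau_i$ be the mean sign of $S_i$ conditional on $S_i\ne0$. With site $i$ deleted and $h_i=\beta s_i\sum_jJ_{ij}S_j$, summation over $S_i$ gives $\tau_i=\mu(h_i)$ and

$$\langle S_i\rangle=\frac{\tau_i}{2}\ \ \text{(A site)},\qquad \langle S_i\rangle=\frac{2\langle\cosh h_i\rangle'}{1+2\langle\cosh h_i\rangle'}\,\tau_i\ \ \text{(B site)}.\tag{5}$$

Now delete site 0. Let $\Phi(\alpha,\alpha')$ be the average of $\mu(h)$ when $k_j=\alpha$ on the A neighbours of 0 and $k_j=\alpha'$ on its B neighbours. The deleted system is independent of the atom at 0, so

$$u=\frac p2\,\Phi\Big(\frac{\beta J_{AA}}2,\frac{\beta J}2\Big),\qquad \frac{2q}3\,\Phi(\beta J,\beta J_{BB})\le v\le\kappa q\,\Phi(\beta J,\beta J_{BB}).\tag{6}$$

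Here $\kappa=2c/(1+2c)<1$, with $c=\cosh(\beta z\max\{J/2,J_{BB}\})$.

Three further inequalities hold in every configuration. Write $K_{ij}=\beta J_{ij}s_is_j$, and let $\tau_i^{(w)}\le\tau_i$ be the value of $\tau_i$ when site $w\neq i$ is deleted. Then

$$\tau_i\le\sum_{j\sim i}\tanh(K_{ij})\,\tau_j^{(i)},\tag{7}$$

$$\tau_i\le\tau_i^{(w)}+\tau_w^{(i)},\tag{8}$$

$$\tau_j\ge\varphi_i\tanh(K_{ij})\,\tau_i\qquad(j\sim i),\tag{9}$$

where $\varphi_i=1$ at an A site and $\varphi_i=2/3$ at a B site.

For (7), let $P$ be the probability that $S_j\neq0$ when $i$ is deleted. Then
$$\mu(kS_j)=\frac{P\sinh(ks_j)}{1-P+P\cosh(ks_j)}\,\tau_j^{(i)}\le\tanh(ks_j)\,\tau_j^{(i)},$$
and the first inequality of (4) applies.

For (8), lock the spins of site $w$ to the test spin at $i$. This increases the magnetization of the test spin. Then apply the first inequality of (4) with both sites deleted.

For (9), condition on $S_j\ne0$. The event $S_i=0$ contributes a non-negative amount to $\tau_j$. The event $S_i\ne0$ has probability at least $\varphi_i$. On it the signs $\sigma_i,\sigma_j$ are Ising spins, and the Griffiths inequalities give $\langle\sigma_j\rangle\ge\langle\sigma_i\sigma_j\rangle\langle\sigma_i\rangle\ge\tanh(K_{ij})\tau_i$.

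## 3. RESULTS AND DISCUSSIONS

### a) Magnetization

We first give conditions that fix the sign of $M$, even arbitrarily close to $T_c$.

**Result 1.** *Suppose the alloy is ordered. Then $u,v>0$, and*

$$M<0\ \text{ if }\ T>\tfrac14zp\,(J_{AA}+J),\qquad M>0\ \text{ if }\ T>\kappa zq\,(J+J_{BB}).\tag{10}$$

*If $\theta_-$ and $\theta_+$ are the smaller and the larger of $2J/J_{AA}$ and $2J_{BB}/J$, then*

$$\frac{4q}{3p}\min(1,\theta_-)\le\frac vu<\frac{2q}p\max(1,\theta_+).\tag{11}$$

*Proof.* By monotonicity and the second inequality of (4), $\Phi(\beta J,\beta J_{BB})$ lies between $\min(1,\theta_-)$ and $\max(1,\theta_+)$ times $\Phi(\beta J_{AA}/2,\beta J/2)$. With (6), this gives $u,v>0$ and (11).

The third inequality of (4) and $\langle S_j\rangle'\le\langle S_j\rangle$ give $\Phi(\alpha,\alpha')\le z(\alpha u+\alpha'v)$. Hence
$$u\le\tfrac14\beta zp\,(J_{AA}u+Jv),\qquad v\le\kappa\beta zq\,(Ju+J_{BB}v).$$
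If $u\ge v$, the first inequality forces $T\le\frac14zp(J_{AA}+J)$. If $v\ge u$, the second forces $T\le\kappa zq(J+J_{BB})$. ∎

At low temperature $M$ can be computed with a controlled error. Put

$$f_A=pe^{-\beta J_{AA}/2}+qe^{-\beta J},\qquad f_B=pe^{-\beta J/2}+qe^{-\beta J_{BB}},\qquad x=e^{-\beta\min\{J_{AA}/2,\;J/2,\;J_{BB}\}}.$$

**Result 2.** *There is a constant $\Gamma$, depending only on the lattice, such that for $\Gamma x<1/2$ the alloy is ordered and*

$$\Big|M-\Big(\frac{3p}2-1\Big)+pf_A^{\,z}-qf_B^{\,z}\Big|\le(\Gamma x)^{2z-2}.\tag{12}$$

*One value of $\Gamma$ serves for all hypercubic lattices.*

*Proof.* We use a Peierls argument in a large box, for a fixed configuration of atoms. Call $i$ *saturated* if $S_i=s_i$.

Suppose 0 is unsaturated. Let $D$ be its connected cluster of unsaturated sites, with the holes filled in. Both $D$ and its complement are connected. Every bond of the edge boundary $\partial D$ joins an unsaturated site of $D$ to a saturated site outside.

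The number of finite connected sets $D\ni0$ with connected complement and $|\partial D|=n$ is at most $\gamma^n$, for some lattice constant $\gamma\ge1$ [12]. On hypercubic lattices it is at most $d^{Cn/d}$ with $C$ absolute [13], so there $\gamma$ can be taken independent of $d$.

Each line $i+\mathbb Zg_l$ that meets $D$ contains at least two bonds of $\partial D$. Two distinct sites share at most one such line. Thus $n\ge z$ always, and $n\ge2z-2$ if $|D|\ge2$.

Fix $D$ and condition on its outer neighbours being saturated. The state in $D$ is the free-boundary state weighted by $\exp\sum_ib_iS_i$, where $b_i=\beta\sum_{j\sim i,\,j\notin D}J_{ij}s_j$. In the free-boundary state each site is saturated with probability at least $1/3$. By the FKG inequality, all inner boundary sites are saturated with probability at least $3^{-n}$. If none of them is saturated, the weight is at most $e^{-\sum b_i}\le x^n$ times its maximum. So $D$ occurs with probability at most $(3x)^n$.

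Put $\Gamma=6\gamma$ and $X=3\gamma x<1/4$. Summing over $D$ gives two bounds:

- A given site is unsaturated with probability at most $2X^z$.
- Site 0 and at least one of its neighbours are both unsaturated with probability at most $2X^{2z-2}$.

Let $w=\exp(-\beta\sum_jJ_{0j}s_j)\le x^z$. Given that all neighbours of 0 are saturated, the mean of $s_0-S_0$ is $w/(1+w)$ for A and $(w+2w^2)/(1+w+w^2)$ for B. Both differ from $w$ by at most $w^2$. Therefore
$$|s_0-\langle S_0\rangle-w|\le x^{2z}+4zx^zX^z+4X^{2z-2}\le(4z+5)X^{2z-2}\le(\Gamma x)^{2z-2}.$$
In particular $\langle S_0\rangle>0$. The average of $w$ is $f_A^z$ when 0 is A and $f_B^z$ when 0 is B, which gives (12). ∎

### b) Transition temperature

To use (10) we need lower bounds on $T_c$. The mean-field transition temperature is $z\lambda$, where $\lambda$ is the largest eigenvalue of

$$\begin{pmatrix}pJ_{AA}/4&pJ/4\\2qJ/3&2qJ_{BB}/3\end{pmatrix}.\tag{13}$$

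**Result 3.**

*(i) Let $t_0=\tanh^4(1/(8z))$ and $\delta=(1-p_c)t_0^z$. Suppose a species X has concentration $r>p_c-\delta$, and set the two couplings other than $J_{XX}$ equal to 1. If $J_{XX}$ is large enough, the alloy is ordered at $T=2z$.*

*(ii) Fix $p$, the couplings and $y>1/\lambda$. On hypercubic lattices of large enough dimension the alloy is ordered at $\beta=y/z$. The same holds for all nearby values of $p$ and the couplings.*

*Proof.* We use the standard random-cluster comparison [14]. In a spin-$\frac12$ ferromagnet with couplings $K_e$, the plus magnetization of a spin is at least its probability of being connected to the boundary when edges are open independently with probabilities $\tanh K_e$.

(i) Apply this on $G$, and call a lattice bond open if all its edges are open. An X–X bond is open with probability $t_1$, which tends to 1 as $J_{XX}\to\infty$. Any other bond is open with probability at least $t_0$.

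Split each bond between like atoms into two independent halves, and assign one half to each end. Assign each A–B bond to the end that is not X. Call a site good if everything assigned to it is open. Adjacent good sites are joined by an open bond.

Given the atoms, sites are good independently, with probability at least $t_1^z$ for X and at least $t_0^z$ otherwise. So the good sites dominate site percolation of density $rt_1^z+(1-r)t_0^z$. This exceeds $p_c$ for large $J_{XX}$.

(ii) Whatever the other spins are, a B spin is non-zero with probability at least $2/3$. Given the set of non-zero spins, their signs form a ferromagnet with couplings $K_{ij}$. For large $z$ it therefore suffices to prove percolation in the following model.

Sites are independently A, B or vacant, the first two with probabilities $\rho_A<p$ and $\rho_B<2q/3$. A bond between types X and Y is open with probability $k_{XY}/z$, where $k_{XY}<y|J_{XY}|s_Xs_Y$. The strict inequalities make the comparison valid for nearby parameters too.

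If equality held in these bounds, the matrix $(k_{XY}\rho_Y)$ would have largest eigenvalue $y\lambda>1$. We can thus choose the numbers, and $\epsilon>0$, so that $(1-2\epsilon)(k_{XY}\rho_Y)$ has largest eigenvalue above 1.

We now use a branching exploration of the kind familiar in high-dimensional percolation [15]. Choose two disjoint sets of $\lfloor\epsilon d\rfloor$ coordinates. The *cell* $(m,n)$ consists of the sites whose coordinate sums over these sets are $m$ and $n$. Steps in the other coordinates stay in the cell. Positive steps in the chosen coordinates lead to its successors $(m+1,n)$ and $(m,n+1)$. Only these steps are used.

Give each bond a uniform variable in $[0,1]$, so that it is open if the variable is below $k_{XY}/z$. To expand a reached site, look at its bonds to unexamined sites. Examine the type of the far end only if the variable is below $\max k_{XY}/z$.

Start with $N$ occupied sites, called seeds, in cell $(0,0)$, and treat cells in order of increasing $m+n$. A cell that has $N$ seeds is explored breadth first from them, and the exploration stops after at most $L$ sites have been examined. Sites reached in a successor are kept as seeds for it. The cell *succeeds* if it supplies $N$ seeds to each successor.

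At most $3L+N$ sites of any cell are ever examined, and no bond is looked at twice. So as $d\to\infty$ with $N,L$ fixed, the exploration of a cell converges in law, uniformly in the past, to that of a two-type Poisson branching process with mean matrix $(1-2\epsilon)(k_{XY}\rho_Y)$. Each individual also sends a Poisson number of seeds, with positive mean, to each successor.

This process is supercritical. Taking $N$, then $L$, then $d$ large makes the conditional probability of success exceed the threshold of oriented site percolation in the quadrant. With positive probability, infinitely many sites are then reached from the initial seeds. ∎

### c) Compensation temperature

**Result 4.** *Let*

$$J_{BB}=1,\qquad J_{AA}=2(1+\eta^2),\qquad J_{AB}=-2(1+\eta),\tag{14}$$

*with $\eta>0$ sufficiently small.*

*(i) On every lattice of Sec. 2, the alloy has at least three compensation temperatures for all $p<2/3$ sufficiently close to $2/3$.*

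*(ii) On hypercubic lattices $\eta$ can be chosen independently of $d$. For each sufficiently large $d$, there are at least four compensation temperatures for all $p<2/3$ sufficiently close to $2/3$.*

*Both conclusions persist under small changes of $p$ and of the three couplings.*

*Proof.* First take $p=2/3$. Here $x=e^{-\beta}$. Since $2z-2\ge3z/2$, eq. (12) gives

$$\Big|\frac M{x^z}-\frac13b^z+\frac23a^z\Big|\le\varepsilon^z,\tag{15}$$

where
$$a=\tfrac23e^{-\beta\eta^2}+\tfrac13e^{-\beta(1+2\eta)},\qquad b=\tfrac13+\tfrac23e^{-\beta\eta},\qquad\varepsilon=(\Gamma^3x)^{1/2}.$$

Consider three inverse temperatures and let $\eta\to0$:

| $\beta$ | limit of $(a,b,\varepsilon)$ | dominant term | sign of $M$ |
|---|---|---|---|
| $\beta_1=\eta^{-1/2}$ | $(2/3,\ 1,\ 0)$ | $b^z/3$ | $+$ |
| $\beta_2=\eta^{-3/2}$ | $(2/3,\ 1/3,\ 0)$ | $2a^z/3$ | $-$ |
| $\beta_3=\eta^{-5/2}$ | $(0,\ 1/3,\ 0)$ | $b^z/3$ | $+$ |

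For small $\eta$ and $z=4$, the listed term exceeds the sum of the other two among $b^z/3$, $2a^z/3$ and $\varepsilon^z$. It also has the largest base, so it dominates for every $z\ge4$. The required smallness of $\eta$ thus depends only on $\Gamma$.

The bounds in (12) are continuous in $p$ and the couplings, so the three signs survive small changes of these parameters. For $p<2/3$, eq. (12) also gives $M\to3p/2-1<0$ as $\beta\to\infty$. The signs $+,-,+,-$ prove (i).

For (ii), fix such an $\eta<1/3$. At $p=2/3$ the row sums of (13) are
$$\frac{p(J_{AA}+J)}4=\frac23+\frac{\eta+\eta^2}3,\qquad\frac{2q(J+J_{BB})}3=\frac23+\frac{4\eta}9.$$
The second is strictly larger. Since the matrix is positive, $\lambda$ strictly exceeds the first. We can therefore choose $y$ with
$$\frac1\lambda<y<\frac4{p(J_{AA}+J)}.$$
For large $d$, Result 3(ii) shows that the alloy is ordered at $\beta_0=y/z<\beta_1$, and (10) gives $M<0$ there. Both facts persist for nearby parameters. The signs at $\beta_0,\beta_1,\beta_2,\beta_3,\infty$ are now $-,+,-,+,-$. ∎

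The three low-temperature reversals come from the variety of local environments. On heating from $T=0$, the first spins to be excited are B atoms surrounded by B. Next come A atoms surrounded by A, which cost slightly more energy but are more numerous. Then B atoms in all other environments take over.

Mean-field theory gives every atom of a species the same environment, and it cannot reproduce Result 4 for any parameters. Its equations are
$$u=\frac p2\tanh\frac{\beta z(J_{AA}u+Jv)}2,\qquad v=\frac{2q\sinh\beta z(Ju+J_{BB}v)}{1+2\cosh\beta z(Ju+J_{BB}v)}.$$
Put $u=v>0$, $\xi=\beta zu$, $\alpha=(J_{AA}+J)/2$ and $\alpha'=J+J_{BB}$. Equating the right-hand sides gives

$$\frac p2\sinh\alpha\xi+\Big(\frac p2-q\Big)\sinh(\alpha+\alpha')\xi+\Big(\frac p2+q\Big)\sinh(\alpha-\alpha')\xi=0.\tag{16}$$

The left side is a non-zero combination of at most six exponentials, so it has at most five real zeros. It is odd, so at most two of them are positive. Each positive zero fixes $u$ and then $\beta$. Hence **mean-field theory has at most two compensation temperatures**.

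### d) Concentration dependence

Let $\mathcal C$ be the set of concentrations $p$ at which some choice of couplings gives a compensation temperature. Put $\zeta=z^2/(z-2)^2\le4$.

**Result 5.**

*(i) $\mathcal C$ contains a neighbourhood of $2/3$, every $p$ with $p_c-\delta<p<2/3$, and every $p$ with $2/3<p<1-p_c+\delta$.*

*(ii) For all couplings and all ordered temperatures,*

$$M<0\ \text{ if }\ \frac1p>z+\frac{27}{16}\zeta,\qquad M>0\ \text{ if }\ \frac1q>z+18\zeta.\tag{17}$$

*(iii) On hypercubic lattices, $\inf\mathcal C$ and $1-\sup\mathcal C$ both equal $1/z+O(1/z^2)$ as $z\to\infty$.*

*Proof.* (i) The signs at $\beta_1$ and $\beta_2$ in Result 4 persist on both sides of $p=2/3$, which gives the neighbourhood.

For $p_c-\delta<p<2/3$, apply Result 3(i) with X = A. At $T=2z$ the alloy is ordered, and $M>0$ by (10). At low temperature $M<0$ by (12). For $2/3<p<1-p_c+\delta$, take X = B, and both signs are reversed.

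(ii) Let X be a species of concentration $r\le1/z$, and let Y be the other. Put $W_X=[1_X(0)\tau_0]_{av}$, define $W_Y$ likewise, and let $t=\tanh(\beta J/2)$.

Suppose the alloy is ordered and the X sub-network has at least the moment of the Y sub-network. By (5), $W_A=2u$ and $v\le W_B\le3v/2$. Hence $W_Y\le RW_X$, where $R=3/4$ if X = A and $R=2$ if X = B.

Average (7) over configurations in which site 0 is X. Since $\tau_j^{(0)}$ does not depend on the atom at 0, we get $W_X\le rz(W_X+tW_Y)$. Thus

$$1/r\le z+Rzt.\tag{18}$$

It remains to bound $zt$. The idea is that strong A–B bonds would induce too large a moment on the many Y neighbours of each X atom.

Define the weighted average $E^*F=[1_X(0)\tau_0F]_{av}/W_X$. By (8), for each $w\ne0$,

$$E^*1_X(w)\le\frac{\big[1_X(0)1_X(w)\big(\tau_0^{(w)}+\tau_w^{(0)}\big)\big]_{av}}{W_X}\le2r.\tag{19}$$

Let $n_j$ be the number of X neighbours of $j$. For a Y site $j$ with $n_j\ge1$, average (9) over these neighbours. Translation invariance then gives
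$$W_Y\ge\varphi_Xt\,W_X\sum_{j\sim0}E^*\frac{1_Y(j)}{n_j}.$$
By the Cauchy–Schwarz inequality, (19) and $r\le1/z$,
$$E^*\frac{1_Y(j)}{n_j}\ge\frac{(E^*1_Y(j))^2}{E^*n_j}\ge\frac{(1-2r)^2}{1+2r(z-1)}\ge\frac1{3\zeta}.$$

It follows that $zt\le3\zeta R/\varphi_X$, and (18) becomes $1/r\le z+3\zeta R^2/\varphi_X$. The constant $3R^2/\varphi_X$ is $27/16$ for A and $18$ for B. This proves (17).

(iii) On hypercubic lattices $p_c=z^{-1}+\frac52z^{-2}+O(z^{-3})$ [16]. Combine this with (i) and (ii). ∎

These results can be compared with the cluster-variational findings [4], which were obtained for $z=8$. For that coordination number, (17) excludes compensation at every $p<1/11$, whatever the exchange.

The upper limit $p=2/3$ found there is exact whenever $J_{AA}\ge2|J_{AB}|\ge4J_{BB}$. This region contains the values $J_{AA}=1$, $J_{AB}=-0.1$, $J_{BB}=0.02$ used in [4]. Indeed $\theta_+\le1$ in the region, so (11) gives $M>0$ for all $p\ge2/3$. Also $f_A/x\to0$ as $T\to0$ while $f_B/x\ge q$, so (12) gives compensation for $p$ just below $2/3$. By Result 5(i), the limit $2/3$ does not hold for general couplings on any of our lattices.

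## 4. CONCLUSIONS

Compensation in the quenched alloy $A_pB_{1-p}$ has been established without approximation. Random occupation and three nearest-neighbour couplings suffice for three compensation temperatures on all the lattices considered, and for four in high dimension. Mean-field theory permits at most two. Compensation does not require the sub-network that dominates at high temperature to percolate. On hypercubic lattices, the reciprocal of the limiting concentration of either species is $z$ up to a bounded term.

The parameter windows obtained for multiple compensation are narrow, and the magnetization between the low-temperature zeros is very small. We have not determined the largest possible number of compensation points, nor the least dimension in which four occur.

## Appendix 1: Continuity of the magnetization

For non-random couplings, continuity below $T_c$ is due to Bodineau [17] and, in general form, to Raoufi [18]. We follow Raoufi's strategy and give the steps because $G$ is random. Fix $\beta$, and let $K_e$ be the edge couplings of $G$. Superscripts $+$ and $0$ denote plus and free boundary conditions.

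**Currents.** A current assigns an integer $n_e\ge0$ to each edge and has weight $\prod K_e^{n_e}/n_e!$. Its sources are the vertices of odd total current. In a box, let $n^+$ and $n^0$ be independent sourceless currents, respectively with and without the ghost vertex. Their partition sums are $Z^+$ and $Z^0$. Clusters are formed by the edges on which $n=n^++n^0$ is positive.

For each configuration of atoms these laws have infinite-volume limits, as in [19]. Indeed, parity probabilities on finitely many edges are local spin expectations, and given the parities the $n_e$ are independent. The averaged limit is translation invariant. Each edge is occupied with conditional probability bounded below, given the atoms and the occupation of the other edges. The Burton–Keane argument [20] then shows that there is at most one infinite cluster, and that it has at most two ends.

**Step 1.** For $e=\{a,b\}$, let $\mathcal B_e$ be the event that $n_e=1$ and that deleting $e$ leaves $a$ and $b$ in distinct infinite clusters.

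By the switching lemma [11,19], the finite-volume difference $\langle\sigma_a\sigma_b\rangle^+-\langle\sigma_a\sigma_b\rangle^0$ is the weight, divided by $Z^+Z^0$, of the pairs in which $n^+$ has sources $a,b$ and these vertices are connected only through the ghost. Raising $n_e^+$ from 0 to 1 makes such a pair sourceless and multiplies its weight by $K_e$. In any fixed smaller box with $e$ deleted, $a$ and $b$ are then joined to the boundary but not to each other. Letting first the large and then the small box grow gives

$$0\le K_e\big(\langle\sigma_a\sigma_b\rangle^+-\langle\sigma_a\sigma_b\rangle^0\big)\le P(\mathcal B_e).\tag{A1}$$

**Step 2.** Suppose $\mathcal B_e$ and $\mathcal B_f$ both occur for disjoint edges $e,f$. Deleting both cuts the unique infinite cluster into three pieces. The outer two are infinite, so the middle piece $C$ is finite. It contains one end $a$ of $e$ and one end $a'$ of $f$. By parity, $e$ and $f$ are carried by the same current.

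Let $\Omega(C)$ be the weight of pairs of currents within $C$, with sources $\{a,a'\}$ and $\emptyset$, whose sum connects $C$. Let $r^+(C)$ and $r^0(C)$ be the limiting ratios of the partition sums with $C$ deleted to the full sums. Outside $C$ one current has two sources, which contributes a spin correlation and hence a factor at most 1. For given $a,a'$, the probability of the event is therefore at most
$$2K_eK_f\sum_C\Omega(C)\,r^+(C)\,r^0(C).$$

Now take two currents with the same boundary condition and with sources $\{a,a'\}$ and $\emptyset$. Decomposing according to the cluster of $a$, and using the switching lemma and Fatou's lemma, gives
$$\sum_C\Omega(C)\,r^0(C)^2\le1,\qquad\sum_C\Omega(C)\,r^+(C)^2\le\langle\sigma_a\sigma_{a'}\rangle^+-\langle\sigma_a\rangle^+\langle\sigma_{a'}\rangle^+.$$
The plus state is extremal, so the last expression tends to zero as $a'\to\infty$. By the Cauchy–Schwarz inequality, $P(\mathcal B_e\cap\mathcal B_f)\to0$ as $f\to\infty$.

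**Step 3.** Let $I_i$ indicate that $\mathcal B_e$ occurs for some edge at site $i$. Under the averaged law the $I_i$ are stationary, and $E(I_0I_i)\to0$ by Step 2 and dominated convergence. For growing boxes $\Lambda$,
$$(EI_0)^2\le E\Big(\frac1{|\Lambda|}\sum_{i\in\Lambda}I_i\Big)^2\longrightarrow0.$$
By (A1), the plus and free edge correlations agree almost surely. The wired and free random-cluster measures are stochastically ordered and now have equal edge marginals, so they coincide [14].

**Step 4.** The function $\langle\sigma_a\rangle^+$ is right-continuous in $\beta$, being a decreasing limit of continuous increasing functions.

For left-continuity at $\beta>1/T_c$ we use the argument of van den Berg and Keane [21]. Take $1/T_c<\beta_k\uparrow\beta$, and couple the random-cluster configurations so that $\omega_1\subset\omega_2\subset\cdots$. Free measures are left-continuous, so by Step 3 the union $\omega$ has the random-cluster law at $\beta$.

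The configuration $\omega_1$ has an infinite cluster almost surely, by tail triviality and ergodicity of the atoms. The infinite cluster of $\omega$ is unique [20]. Any vertex in it is therefore joined by a finite path to an infinite cluster of $\omega_1$, and so lies in an infinite cluster of $\omega_k$ for large $k$.

Since $\langle\sigma_a\rangle^+$ is the probability that $a$ lies in an infinite cluster, $\langle\sigma_a\rangle^+_{\beta_k}\to\langle\sigma_a\rangle^+_\beta$. Averaging over the atoms proves the continuity of $u$ and $v$. ∎

## References

[1] L. Néel, Ann. Phys. (Paris) **3**, 137 (1948).

[2] T. Kaneyoshi, Phys. Rev. B **33**, 7688 (1986).

[3] D. S. Cambuí, A. S. de Arruda and M. Godoy, arXiv:1109.3797.

[4] S. K. Ghatak, *Cluster-Variational Treatment of Disordered Mixed Spin Ising Model*, arXiv:cond-mat/0607299.

[5] S. K. Ghatak, arXiv:1107.5225.

[6] A. Bobák and M. Jurčišin, J. Phys. IV France **7**, C1-179 (1997).

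[7] E. Kış-Çam and E. Aydiner, arXiv:0911.0078.

[8] J. Oitmaa and W. Zheng, Physica A **328**, 185 (2003); J. Strečka and C. Ekiz, arXiv:1206.6684.

[9] J. Torrico et al., arXiv:2002.01572.

[10] R. B. Griffiths, J. Math. Phys. **10**, 1559 (1969).

[11] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[12] E. Babson and I. Benjamini, Proc. Amer. Math. Soc. **127**, 593 (1999).

[13] J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. **90**, 1051 (1998); P. Balister and B. Bollobás, Commun. Math. Phys. **273**, 305 (2007).

[14] G. Grimmett, *The Random-Cluster Model* (Springer, 2006). For its use in random ferromagnets see M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Phys. A **20**, L313 (1987).

[15] H. Kesten, in *Disorder in Physical Systems* (Oxford, 1990), p. 219; M. D. Penrose, Ann. Appl. Probab. **6**, 528 (1996).

[16] M. Heydenreich and K. Matzke, arXiv:1912.04584.

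[17] T. Bodineau, arXiv:math/0409079.

[18] A. Raoufi, arXiv:1710.07608.

[19] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, arXiv:1311.1937.

[20] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989); A. Gandolfi, M. Keane and C. M. Newman, Probab. Theory Relat. Fields **92**, 511 (1992).

[21] J. van den Berg and M. Keane, Contemp. Math. **26**, 61 (1984).
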